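\documentclass[10pt]{article}
\usepackage{latexsym,amssymb,amsmath,enumerate}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{dlem}[thm]{\sc Descent Lemma}
\newtheorem{cor}[thm]{\sc Corollary}

\newcommand{\G}{{\cal G}}
\newcommand{\Sy}{{\rm Sym}}
\newcommand{\Al}{{\rm Alt}}
\newcommand{\ar}{{\rm ar}}
\newcommand{\gO}{\Omega}
\newcommand{\nr}[1]{\underline{#1}}
\newcommand{\pf}{\noindent{\it Proof:\,} }
\newcommand{\dne}{\hfill $\Box$ \bigskip}

\begin{document}

\title{\sc A Short Proof that Primitive Groups are Defined by Unordered Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A permutation group on a finite set $\gO$ is a {\it relation group} if it is the full automorphism group of a family of subsets of $\gO.$ Dalla Volta and Siemons showed that every primitive group of degree at least $11,$ other than $\Al(\gO),$ is a relation group, and they listed ten exceptions of smaller degree. Their proof combines two theorems of Seress with a computer-assisted treatment of about $58$ groups. We replace this treatment by a comparison of two numbers: the length of a chain of subgroups, and the number of middle set sizes that a relation leaves unused. The proof covers all degrees. It also corrects the list of exceptions, which must include $L_2(7)$ on $8$ points.
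\end{abstract}

\section{Introduction}

Let $\gO$ be a set of $n$ points. A {\it relation} on $\gO$ is any family $R$ of subsets of $\gO,$ and its group is
$$\G(R):=\{\,g\in\Sy(\gO)\,:\,R^{g}=R\,\}.$$
The groups of this form are the {\it relation groups.} According to the theorem of Dalla Volta and Siemons~\cite[Theorem 4.2]{DVS}, a primitive group not containing $\Al(\gO)$ is a relation group unless it is one of ten groups of degree at most $10.$ This statement needs one correction, since $L_2(7)$ on $8$ points is an eleventh exception. In Theorem~\ref{main} we give a short proof of the corrected classification. The assertion for $n\geq 11$ is unchanged.

The proof in~\cite{DVS} places the given group $G$ inside a group that is maximal among those which are not set-transitive. If this overgroup has a regular set the result is immediate. Otherwise the overgroup occurs in a list due to Seress~\cite{Seress}, and its primitive subgroups are treated in turn, using computed orbits on subsets. This concerns about $58$ groups in $18$ degrees and makes up most of the proof. Later Babai and Cameron~\cite{BC} showed that a single orbit of sets suffices when $n$ is large, and Spiga~\cite{Spiga} found all exceptions to this stronger property. Spiga's work gives a second proof for $n\geq 11,$ by way of the O'Nan--Scott Theorem, the structure of overgroups and extensive computation.

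We choose the overgroup differently. Let $k$ be least such that $G$ is intransitive on $k$-sets, and let $H$ be the group of any one $G$-orbit on $k$-sets. All groups between $G$ and $H$ then have the same value of $k.$ When $H$ has no regular set this leaves very little room between the two, and a general lemma takes us from $H$ down to $G$ without our having to know the orbits that are used. Only one explicit configuration is needed in this descent, a set of seven points in the affine plane of order $4.$

As in~\cite{DVS}, we rely on the two theorems of~\cite{Seress} and on the list of primitive groups of small degree. These results depend on the classification of finite simple groups and on machine computation, and they are stated in Section~2. The deduction from them is by hand and assumes no result proved in~\cite{DVS}.

\section{Prerequisites}

We write $x^{G}$ for the orbit and $G_{x}$ for the setwise stabilizer of a set $x\subseteq\gO.$ Groups are named up to permutation isomorphism, and $(n,G)$ indicates the group $G$ in degree $n.$

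\bigskip\noindent
{\bf 1. Action on Subsets:}\quad The {\it arity} of a relation $R$ is $\ar(R)=\{|x|:x\in R\}.$ We call $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ the {\it middle sizes.} Thus there is one middle size if $n$ is even, and there are two if $n$ is odd.

A group is {\it set-transitive} if it is transitive on $j$-sets for every $j.$ Any other group has a {\it type} $(n,k),$ where $k$ is least such that the group is intransitive on $k$-sets. Taking complements shows that $k\leq n/2.$

\bigskip\noindent
{\bf 2. Orbit Equivalence:}\quad Two groups are {\it orbit equivalent} if their orbits on subsets coincide, and $G$ is {\it orbit closed} if no proper overgroup of $G$ in $\Sy(\gO)$ is orbit equivalent to it. A relation group $G=\G(R)$ is orbit closed, because $R$ is a union of $G$-orbits. The following is a case of a theorem of Siemons~\cite{Siemons}. We include the standard linear algebra proof.

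\begin{lem}\label{middle}
Suppose that $G\subseteq H$ are not orbit equivalent. Then for each middle size there is a set $x$ of that size with $x^{G}\neq x^{H}.$
\end{lem}

\pf For a real function $f$ on the $j$-sets put $Uf(y)=\sum_{x\subset y}f(x)$ for $|y|=j+1$ and $Df(z)=\sum_{x\supset z}f(x)$ for $|z|=j-1.$ Two $j$-sets have union of size $j+1$ exactly when they have intersection of size $j-1.$ So expanding the squares gives
$$\|Uf\|^{2}=\|Df\|^{2}+(n-2j)\|f\|^{2},$$
and $U$ is injective for $j<n/2.$ By hypothesis, after taking complements if necessary, for some $j\leq n/2$ there is a function $f$ on the $j$-sets that is invariant under $G$ but not under $H.$ If $j<n/2$ then the same holds for $Uf,$ since $U$ is injective and commutes with permutations. Repeating this step we reach each middle size. \dne

Let ${\cal L}$ consist of the ten groups
$$\begin{array}{c}
(5,C_5),\quad (5,AGL_1(5)),\quad (6,PGL_2(5)),\quad (8,AGL_1(8)),\quad (8,A\Gamma L_1(8)),\\[1mm]
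(9,AGL_1(9)),\quad (9,ASL_2(3)),\quad (9,L_2(8)),\quad (9,P\Gamma L_2(8)),\quad (10,PGL_2(9)).
\end{array}$$
Overgroups of primitive groups are primitive, so Seress' classification of orbit equivalent primitive groups gives the following.

\begin{thm}\label{closed}
{\rm (Seress~\cite{Seress})}\quad A primitive group not containing $\Al(\gO)$ is orbit closed if and only if it does not belong to ${\cal L}.$
\end{thm}

\noindent
{\bf 3. Regular Sets:}\quad A set $x$ is {\it regular} for $H$ if $H_{x}=1.$ Cameron, Neumann and Saxl~\cite{CNS} proved that only finitely many primitive groups not containing the alternating group lack a regular set, and Seress determined these. In Table~\ref{types} his list is sorted by type, and each row is completed from Sims' list of the primitive groups of small degree, for which see~\cite{BL}.

\begin{thm}\label{regular}
{\rm (i) (Seress~\cite[Theorem 2]{Seress})}\quad The primitive groups that are not set-transitive and have no regular set are the $39$ underlined groups of Table~\ref{types}.

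\noindent
{\rm (ii) (see~\cite{BL})}\quad Each row of the table contains all primitive groups of the stated type.
\end{thm}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
$\begin{array}{c|c|l||c|c|l}
(n,k)&s&\mbox{groups}&(n,k)&s&\mbox{groups}\\ \hline
(5,2)&1&C_5,\ \nr{D_{10}} & (13,3)&2&AGL_1(13),\ \nr{L_3(3)}\\
(6,3)&0&\nr{L_2(5)} & (14,4)&1&\nr{PGL_2(13)}\\
(9,2)&2&3^2{:}4,\ \nr{3^2{:}D_8} & (15,3)&2&A_7,\ \nr{L_4(2)}\\
(10,2)&1&A_5,\ \nr{S_5} & (16,4)&1&\nr{2^4{:}A_7},\ \nr{AGL_4(2)}\\
(10,3)&1&\nr{L_2(9)},\ \nr{P\Sigma L_2(9)} & (17,4)&2&L_2(16),\ \nr{L_2(16).2},\ \nr{L_2(16).4}\\
(11,3)&2&11{:}5,\ AGL_1(11),\ \nr{L_2(11)} & (22,4)&1&\nr{M_{22}},\ \nr{M_{22}.2}\\
(11,5)&1&\nr{M_{11}} & (23,5)&2&\nr{M_{23}}\\
(12,6)&0&\nr{M_{12}} & (24,6)&1&\nr{M_{24}}\\[1mm] \hline
(7,3)&1&\multicolumn{4}{l}{7{:}3,\ \nr{AGL_1(7)},\ \nr{L_3(2)}}\\
(8,4)&0&\multicolumn{4}{l}{AGL_1(8),\ \nr{A\Gamma L_1(8)},\ \nr{L_2(7)},\ \nr{PGL_2(7)},\ \nr{AGL_3(2)}}\\
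(9,3)&2&\multicolumn{4}{l}{AGL_1(9),\ 3^2{:}Q_8,\ \nr{A\Gamma L_1(9)},\ \nr{ASL_2(3)},\ \nr{AGL_2(3)}}\\
(10,4)&1&\multicolumn{4}{l}{\nr{PGL_2(9)},\ \nr{M_{10}},\ \nr{P\Gamma L_2(9)}}\\
(12,4)&1&\multicolumn{4}{l}{L_2(11),\ \nr{PGL_2(11)},\ \nr{M_{11}}}\\
(16,3)&1&\multicolumn{4}{l}{\mbox{six proper subgroups of }A\Gamma L_2(4),\ \ \nr{A\Gamma L_2(4)},\ \nr{2^4{:}A_6},\ \nr{2^4{:}S_6}}\\
(21,3)&2&\multicolumn{4}{l}{L_3(4),\ P\Sigma L_3(4),\ PGL_3(4),\ \nr{P\Gamma L_3(4)}}\\
(32,4)&1&\multicolumn{4}{l}{A\Gamma L_1(32),\ L_2(31),\ PGL_2(31),\ \nr{AGL_5(2)}}
\end{array}$
\caption{Primitive groups by type, in non-decreasing order of size. Here $s$ is the number of middle sizes other than $k.$ Each type in the upper part has at most $s+1$ groups.}\label{types}
\end{table}

\noindent{\sc Comment:}\, The types can be read off from the degrees of transitivity. A group that is $t$-transitive, but neither $(t+1)$-transitive nor set-transitive, has $k=t+1$ apart from well-known exceptions~\cite{Kantor,LW}. In the degrees of the table these are $7{:}3,$ $11{:}5$ and $23{:}11,$ where $k=3,$ and $AGL_1(8),$ $A\Gamma L_1(8),$ $A\Gamma L_1(32)$ and $(q+1,L_2(q))$ for $q=7,11,23,31,$ where $k=4.$

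\section{Subgroups of Relation Groups}

For $G\subseteq H$ let $\ell(G,H)$ be the greatest length $\ell$ of a chain of subgroups $G=G_0\subsetneq G_1\subsetneq\dots\subsetneq G_\ell=H.$ Note that $2^{\ell(G,H)}\leq|H:G|.$

\begin{dlem}\label{descent}
Let $G\subseteq H=\G(R).$ Then $G$ is a relation group in each of the following cases:
\begin{enumerate}[(i)]
\item $H$ has a regular set whose size lies outside $\ar(R);$
\item $G$ is orbit closed, and at least $\ell(G,H)$ middle sizes lie outside $\ar(R).$
\end{enumerate}
\end{dlem}

\pf Let $x$ be any set with $|x|\notin\ar(R)$ and put $K=\G(R\cup x^{G}).$ Permutations preserve the sizes of sets, so $K$ is the stabilizer of $x^{G}$ in $H.$ Hence
\begin{equation}\label{step}
G\subseteq K\subseteq H,\qquad x^{K}=x^{G},\qquad |K|=|K_x|\,|x^{G}|\leq |H_x|\,|G|.
\end{equation}
In case (i) we take $x$ regular for $H$ and obtain $K=G.$

In case (ii) we use induction on $\ell(G,H),$ and may assume that $G\neq H.$ Then $G$ and $H$ are not orbit equivalent. By Lemma~\ref{middle} we can take $x$ of a middle size outside $\ar(R)$ with $x^{G}\neq x^{H}.$ Now $K\neq H$ by (\ref{step}), and so $\ell(G,K)\leq\ell(G,H)-1.$ Only one further middle size has been used, so the induction hypothesis applies to $G\subseteq K=\G(R\cup x^{G}).$ \dne

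\noindent{\sc Comment:}\, Part (i) is the first part of the Basic Lemma of~\cite{DVS}. The step in (ii), adjoining an orbit that a larger group does not preserve, is carried out on computed orbits of individual groups in~\cite{DVS} and~\cite{GK}. The point of (ii) is that these orbits need not be found.

\section{Primitive Groups}

\begin{thm}\label{main}
Let $G$ be a primitive group on $\gO$ with $\Al(\gO)\not\subseteq G.$ Then $G$ is a relation group if and only if it is neither a member of ${\cal L}$ nor $(8,L_2(7)).$
\end{thm}

\begin{cor}\label{cor}
Every primitive group of degree at least $11$ other than $\Al(\gO)$ is a relation group. The only primitive group that is orbit closed without being a relation group is $(8,L_2(7)).$
\end{cor}

\noindent{\sc Remark:}\, In~\cite{DVS}, and again in~\cite{GK}, the group $(8,L_2(7))$ is said to be defined by one of its orbits of length $14.$ We shall see that the group of such an orbit is $AGL_3(2).$ This agrees with~\cite[Table 1]{Spiga}, where $L_2(7)$ is listed as not being defined by a single orbit.

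\medskip\noindent
{\it Proof of the Corollary:}\, We have $\Sy(\gO)=\G(\emptyset),$ while $\Al(\gO)$ is not orbit closed for $n\geq 3.$ For all other primitive groups apply Theorems~\ref{closed} and~\ref{main}. \dne

\noindent
{\it Proof of Theorem~\ref{main}:}\, Suppose first that $G$ is none of the eleven exceptions. By Theorem~\ref{closed} it is orbit closed, and so it is not set-transitive. Let $(n,k)$ be its type, let $R$ be any $G$-orbit on $k$-sets and put $H=\G(R).$ A group between $G$ and $H$ is transitive on $j$-sets for $j<k$ because it contains $G,$ and it is intransitive on $k$-sets because it preserves $R.$ Therefore
\begin{equation}\label{same}
\mbox{every group $K$ with $G\subseteq K\subseteq H$ is primitive of type $(n,k).$}
\end{equation}

\medskip\noindent
{\sc Case 1: $H$ has a regular set.}\, By the first part of the Descent Lemma it is enough to find one of size other than $k,$ and for this we argue as in~\cite{DVS}. Complements of regular sets are regular, so we may assume that $n=2k$ and that some $k$-set is regular. As $H$ is intransitive on $k$-sets we have $|H|<\binom{2k}{k}\leq 2\binom{2k}{k-1}.$ But $H$ is transitive on $(k-1)$-sets, and so these sets are regular.

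\medskip\noindent
{\sc Case 2: $H$ has no regular set, and $(n,k)\neq(16,3).$}\, By (\ref{same}) and Theorem~\ref{regular}, all groups in a chain from $G$ to $H$ are entries of Table~\ref{types} of one and the same type. Put $\ell=\ell(G,H).$ Exactly $s$ middle sizes lie outside $\ar(R)=\{k\},$ so by the second part of the Descent Lemma it is enough to show that $\ell\leq s.$ In the upper part of the table this is clear, as each type has at most $s+1$ groups. In the lower part it follows from three observations.

\begin{itemize}
\item For the types $(9,3)$ and $(21,3)$ we have $|H:G|\leq 6,$ so $\ell\leq 2.$ For $(10,4)$ we have $|H:G|\leq 2,$ so $\ell\leq 1.$

\item The groups $AGL_1(7),$ $PGL_2(11)$ and $PGL_2(7)$ contain an odd permutation, namely multiplication by a primitive root. So they do not lie in the perfect groups $L_3(2),$ $M_{11}$ and $AGL_3(2),$ respectively. This gives $\ell\leq 1$ for the types $(7,3)$ and $(12,4).$ It gives $\ell=0$ for $(8,4),$ where our hypothesis leaves only $G=PGL_2(7)$ and $G=AGL_3(2).$

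\item For $(32,4)$ the group $H=AGL_5(2)$ embeds in $GL_6(2),$ in which every $2$-element $u$ satisfies $u^{8}-1=(u-1)^{8}=0.$ Since $L_2(31)$ and $PGL_2(31)$ have elements of order $16,$ neither lies in $H.$ So $\ell\leq 1.$
\end{itemize}

\noindent
{\sc Case 3: $(n,k)=(16,3).$}\, If $G$ is $2^4{:}A_6$ or $2^4{:}S_6$ then $|H:G|\leq 2$ by the table, and the Descent Lemma applies as before. Otherwise $G\subseteq A:=A\Gamma L_2(4).$ This is the full collineation group of the affine plane of order $4,$ so $A=\G(\Lambda)$ where $\Lambda$ is the set of lines. Take a parallel class $L_0,L_1,L_2,L_3,$ distinct points $a,b\in L_1$ and a point $c\in L_2,$ and put
$$x=L_0\cup\{a,b,c\}.$$
Since $a,b,c$ are not collinear, $L_0$ is the only line contained in $x.$ So an element $g\in A_x$ permutes the $L_i,$ and it fixes each of them because they meet $x$ in $4,2,1,0$ points. Hence the field automorphism of $g$ is trivial, and $g$ is determined by the images of $a,b,c.$ As $g$ fixes $c$ and $\{a,b\}$ we have $|A_x|\leq 2.$ By (\ref{step}), $G$ has index at most $2$ in $\G(\Lambda\cup x^{G}).$ This relation has arity $\{4,7\}$ and leaves the middle size $8$ unused, so the second part of the Descent Lemma shows that $G$ is a relation group.

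\medskip\noindent
{\sc The exceptions.}\, The groups in ${\cal L}$ are not orbit closed, and so they are not relation groups. It remains to consider $G=L_2(7)$ on $8$ points, which is transitive on $j$-sets for all $j\neq 4.$ It has $1,21,56,42,48$ elements of cycle type $1^8,$ $2^4,$ $1^23^2,$ $4^2,$ $1^17^1,$ respectively. So the number of its orbits on $4$-sets is
$$\tfrac1{168}\,(70+21\cdot 6+56\cdot 4+42\cdot 2)=3.$$

Take a subgroup $A_4$ of $G.$ Its four-group is semiregular, so has two orbits of length $4,$ and $A_4$ fixes both since it has no subgroup of index $2.$ Hence $G$ has an orbit $R_1$ on $4$-sets with $|R_1|\leq 168/12=14.$ Each of the $56$ triples lies in a member of $R_1,$ by transitivity, and each member contains four triples. So $R_1$ is a Steiner system $S(3,4,8).$ The unique such system consists of the planes of $AG(3,2),$ and therefore $\G(R_1)\cong AGL_3(2).$

An odd permutation $t\in PGL_2(7)$ normalizes $G,$ has $t^{2}\in G,$ and does not lie in the perfect group $\G(R_1).$ So $t$ interchanges $R_1$ with a second orbit $R_2$ and preserves the third orbit $R_3.$ Thus $\G(R_i)\neq G$ for $i=1,2,3.$ Now let $R$ be any $G$-invariant relation. Its $4$-sets form the empty family, one of the $R_i,$ or the complement of one of these in the family of all $4$-sets. Its sets of other sizes impose no condition. Hence $\G(R)$ is $\Sy(\gO)$ or some $\G(R_i),$ and $G$ is not a relation group. \dne

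\section{Closing Remarks and Open Problems}

{\sc Relation Groups:}\, Each relation obtained in the proof is a union of at most three $G$-orbits, of distinct set sizes. (In Case~3 the lines form one orbit, as $G$ is transitive on pairs.) Two orbits suffice in Case~1, and hence whenever $n>32.$

\medskip\noindent
{\sc Orbit Closure:}\, Dalla Volta and Siemons ask which orbit closed groups fail to be relation groups. The smallest example is the Klein four-group, as noted by Kisielewicz~\cite{Kis}, and Corollary~\ref{cor} gives the answer for primitive groups. The Klein group and $L_2(7)$ fail for the same reason. Each is intransitive only on sets of the middle size, where it has three orbits, and a relation cannot tell three orbits apart. One question remains about the method.

\begin{itemize}
\item Can the second statement of Corollary~\ref{cor} be proved without the classification of finite simple groups?
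\end{itemize}

\end{document}
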